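\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Packing Theorem for Graphs of Girth Five and the Conjecture of Faudree, Rousseau, Schelp and Schuster}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for all sufficiently large $n$, two $n$-vertex graphs $G$ and $H$ of girth at least five pack if and only if $\Delta(G)+\delta(H)<n$ and $\Delta(H)+\delta(G)<n$. The case $G=H$ proves, for large $n$, the 1981 conjecture of Faudree, Rousseau, Schelp and Schuster that every graph of girth at least five, other than a star, embeds in its own complement. As a second application of the method we prove, for every $n$, the Ore-type version of the Sauer--Spencer theorem conjectured by Kostochka and Yu.
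\end{abstract}

\section{Introduction}

A \emph{packing} of two $n$-vertex graphs $G$ and $H$ is a bijection from $V(G)$ to $V(H)$ that carries no edge to an edge. If there is one, the graphs \emph{pack}. Thus a graph packs with itself exactly when it embeds in its complement. The survey~\cite{KKY2009} gives background on the subject. We write $d_1^{(G)}\geq\dotsb\geq d_n^{(G)}$ for the degrees of $G$, so that $\Delta(G)=d_1^{(G)}$ and $\delta(G)=d_n^{(G)}$. Forests have infinite girth.

Sauer and Spencer~\cite{SS} showed that $2\Delta(G)\Delta(H)<n$ guarantees a packing. Kaul and Reiniger refined this as follows.

\begin{theorem}[Kaul, Reiniger~\cite{KR}]\label{thm:KR}
An $n$-vertex graph $G$ packs with an $n$-vertex $c$-degenerate graph $H$ whenever
\[ \sum_{i=1}^{\Delta(G)} d_i^{(H)}+\sum_{j=1}^{c} d_j^{(G)}<n. \]
\end{theorem}

Their proof repairs the last conflict of a near-packing by swapping two vertices. The obstacles to a swap are \emph{links}, which are paths with one edge from each graph. The key idea is to count links by sums of actual degrees, so that a few vertices of large degree do little harm. We apply this idea to a problem from 1981.

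\begin{conj}[Faudree, Rousseau, Schelp, Schuster~\cite{FRSS}]\label{conj:FRSS}
Every graph of girth at least five that is not a star packs with itself.
\end{conj}

The conclusion was proved for girth at least eight by Wo\'zniak~\cite{W}, for girth at least seven by Brandt~\cite{Brandt}, and for girth at least six by G\"orlich and \.Zak~\cite{GZ1}. For girth five, it was proved in~\cite{FRSS} for graphs with at most $6n/5-2$ edges, and G\"orlich and \.Zak~\cite{GZ2} raised this to $(2-o(1))n$ edges. A graph of girth five, however, can have on the order of $n^{3/2}$ edges.

In any packing, a vertex $x$ and its image $x'$ satisfy $\deg_G(x)+\deg_H(x')<n$. Our main result says that for large graphs of girth at least five, the only obstruction is a vertex with no such partner.

\begin{theorem}\label{thm:main}
There is an $n_0$ such that two graphs $G$ and $H$ of girth at least five, both on $n\geq n_0$ vertices, pack if and only if
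\[ \Delta(G)+\delta(H)<n \qquad\text{and}\qquad \Delta(H)+\delta(G)<n. \]
\end{theorem}

\begin{cor}\label{cor:FRSS}
Conjecture~\ref{conj:FRSS} holds for all graphs with at least $n_0$ vertices.
\end{cor}
\begin{proof}
Suppose that $G$ does not pack with itself, and write $\Delta=\Delta(G)$ and $\delta=\delta(G)$. Then $\Delta+\delta\geq n$, so $\delta\geq1$. The girth gives $\delta\Delta\leq n-1$ (Lemma~\ref{lem:basic}), and hence $(\delta-1)(\Delta-1)\leq0$. So $\delta=1$ and $\Delta=n-1$. Having no triangle, $G$ is a star.
\end{proof}

Most of the work goes into the next theorem, in which triangles are allowed.

\begin{theorem}\label{thm:C4}
Let $\gamma>0$ and let $n$ be sufficiently large in terms of $\gamma$. If $G$ and $H$ are $C_4$-free graphs on $n$ vertices with
\[ d_1^{(G)}+d_2^{(G)}\leq(1-\gamma)n \qquad\text{and}\qquad d_1^{(H)}+d_2^{(H)}\leq(1-\gamma)n, \]
then $G$ and $H$ pack.
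\end{theorem}

One example shows the limits of both theorems. Let $G$ be the tree with two adjacent centers of degrees $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. It packs with no graph $H$ of diameter two, because the images of the centers would be nonadjacent and would have no common neighbor.
\begin{itemize}
\item With $H$ the polarity graph of a projective plane, we see that $\gamma=0$ is not allowed in Theorem~\ref{thm:C4}.
\item With $H$ the Petersen graph or the Hoffman--Singleton graph, we see that the characterization in Theorem~\ref{thm:main} fails for $n=10$ and $n=50$.
\end{itemize}
Our value of $n_0$ is enormous, and we do not settle Conjecture~\ref{conj:FRSS} for the finitely many graphs below it.

\begin{question}
Does every pair for which the characterization in Theorem~\ref{thm:main} fails include a Moore graph?
\end{question}

To prove Theorem~\ref{thm:C4}, we place the vertices of large degree first and leave the swaps to the end. The same order of operations settles another problem. Let $\theta(G)$ be the maximum of $\deg(x)+\deg(y)$ over the edges $xy$ of $G$. Kostochka and Yu~\cite{KY2} proved that $\theta(G)\Delta(H)<n$ suffices for packing, and they conjectured the following stronger statement (see~\cite{KY1,KY2}; it is recorded as open in~\cite{CN}).

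\begin{theorem}\label{thm:ore}
For every $n$, two $n$-vertex graphs $G$ and $H$ with $\theta(G)\theta(H)<2n$ pack.
\end{theorem}

This is sharp for even $n$, as $G=\frac n2K_2$ and $H=K_{1,n-1}$ show.

Packings of graphs without short cycles have also been studied in connection with the Bollob\'as--Eldridge--Catlin conjecture, whose hypothesis is $(\Delta(G)+1)(\Delta(H)+1)\leq n+1$. Cames van Batenburg and Kang proved that conjecture when $G$ is $C_4$-free and $\Delta(G)>34\Delta(H)$~\cite{CK1}, and for large degrees when neither graph has a cycle of length $4$, $6$ or $8$~\cite{CK2}. For $G=H$ the hypothesis forces $\Delta(G)<\sqrt n$, whereas Conjecture~\ref{conj:FRSS} allows degrees up to $n-2$.

Several of our tools come from earlier work. Cyclic swaps of three vertices were used by Kaul, Kostochka and Yu~\cite{KKY}, and packings with forbidden pairs by Gy\H{o}ri, Kostochka, McConvey and Yager~\cite{GKMY}. The counting induction in Lemma~\ref{lem:core} is in the style of Rosenfeld~\cite{R}, and it uses the switching argument behind the local lemma for permutations~\cite{ES,LS}. Lemma~\ref{lem:random} is related to the common-neighborhood lemma of Allen, B\"ottcher, Skokan and Sudakov~\cite{ABSS}, but we need a smaller failure probability, and we obtain it from the absence of $4$-cycles.

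\section{Proofs}

We regard $V(G)$ and $V(H)$ as disjoint. A \emph{pair} is an element of $V(G)\times V(H)$, and pairs $(x,x')$ and $(w,w')$ \emph{conflict} if $xw\in E(G)$ and $x'w'\in E(H)$. A \emph{partial packing} is a set of vertex-disjoint pairs, no two of which conflict. The vertices in its pairs are \emph{covered}.

Let $M$ be any set of pairs, for instance a function from $V(G)$ to $V(H)$. A \emph{link} between $x\in V(G)$ and $y\in V(H)$ is a pair of $M$ that conflicts with $(x,y)$. When $M$ is a bijection and each vertex is identified with its image, this is the notion used in~\cite{KR}. Summed over all $y$, the number of links at $x$ is
\begin{equation}\label{eq:links}
\sum_{(w,w')\in M,\; w\in N_G(x)}\deg_H(w'),
\end{equation}
and similarly at a vertex of $H$. A pair of uncovered vertices can be added to a partial packing exactly when they are unlinked.

Call a vertex of an $n$-vertex graph \emph{big} if its degree exceeds $2\sqrt n$, and \emph{small} otherwise. We write $N[v]=N(v)\cup\{v\}$. The following facts are standard.

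\begin{lemma}\label{lem:basic}
Let $J$ be a $C_4$-free graph on $n$ vertices.
\begin{enumerate}[1.]
\item\label{b:weight} For any weights $\omega:V(J)\to[0,D]$ and distinct vertices $v_1,\dots,v_t$,
\[ \sum_{i=1}^t\omega(N(v_i))\leq\omega(V(J))+\binom t2D. \]
In particular, $\sum_{i\leq t}d_i^{(J)}\leq n+\binom t2$.
\item\label{b:big} There are fewer than $\sqrt n$ big vertices, and their degrees sum to at most $3n/2$.
\item\label{b:girth} If $J$ has girth at least five and $u\neq v$, then $u$ has at most one neighbor in $N[v]$. In this case $\delta(J)\Delta(J)\leq n-1$, and $J$ is $\lfloor\sqrt n\rfloor$-degenerate.
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex lying in $m$ of the sets $N(v_i)$ is counted $m\leq1+\binom m2$ times. Two of these sets share at most one vertex, so the numbers $\binom m2$ sum to at most $\binom t2$. This gives part~\ref{b:weight}.

If there were $t=\lceil\sqrt n\rceil$ big vertices, their degrees would sum to more than $2n\geq n+\binom t2$. So there are fewer than $\sqrt n$, and part~\ref{b:weight} bounds their degree sum.

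In part~\ref{b:girth}, two neighbors of $u$ in $N[v]$ would create a triangle or a $4$-cycle. Hence $\sum_{y\in N(v)}\deg(y)\leq n-1$ for all $v$, which gives $\delta(J)\Delta(J)\leq n-1$. Applying this to subgraphs bounds the degeneracy.
\end{proof}

We begin with graphs of maximum degree at most $3\sqrt n$. Here the sum~\eqref{eq:links} can exceed $n$, so we must show that the links at a vertex often share their other ends.

\begin{lemma}\label{lem:random}
For every $\alpha\in(0,1]$ there is a $\beta=\beta(\alpha)\in(0,1]$ with the following property. Let $G$ and $H$ be $C_4$-free graphs on $n\geq6^6$ vertices with maximum degrees at most $3\sqrt n$. Let $X\subseteq V(G)$ and $Y\subseteq V(H)$ with $|Y|\geq\alpha n$, and suppose that each vertex of $G$ has at most $D$ neighbors in $X$, where $D\geq1$. For a function $f:V(G)\to V(H)$, let $\varphi(f)$ be the number of unlinked pairs in $X\times Y$. If $f$ is a uniformly random function, then
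\[ \PP\big(\varphi(f)<\beta n|X|\big)\leq n^{-\beta\sqrt n\,|X|/(9D)}. \]
\end{lemma}
\begin{proof}
Put $\Delta=3\sqrt n$ and $s_0=(\ln n)/(3D\Delta)$. Fix $s\in[0,s_0]$, and for now draw $f$ with probability proportional to $e^{-s\varphi(f)}$. We will bound the mean of $\varphi$ from below, uniformly in $s$.

If the value of $f$ at $w$ is changed to $b$, every newly linked pair of $X\times Y$ lies in $(N_G(w)\cap X)\times N_H(b)$. So changing one value changes $\varphi$ by at most $D\Delta$. Let $\mu_w$ be the conditional distribution of $f(w)$ given the other values of $f$. Any two of its probabilities have ratio at most $e^{sD\Delta}\leq n^{1/3}$, so each is at most $n^{-2/3}$.

Fix $x\in X$, and choose $y\in Y$ uniformly and independently of $f$. For $w\in N_G(x)$, let $I_w$ be the indicator of $f(w)\in N_H(y)$. Then $L=\sum_wI_w$ is the number of links between $x$ and $y$. Put $p_j=\PP(L=j)$ and $r=\lceil18/\alpha\rceil$. By~\eqref{eq:links} we have $\E L\leq\Delta^2/|Y|\leq9/\alpha$. Markov's inequality then gives $p_j\geq1/(2r+2)$ for some $j\leq r$.

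Let $q_w=\mu_w(N_H(y))$, and note that $q_w\leq\Delta n^{-2/3}\leq\frac12$. Since $H$ is $C_4$-free,
\[ \sum_{v\in V(H)}\mu_w(N_H(v))^2=\sum_{a,b}\mu_w(a)\mu_w(b)\,|N_H(a)\cap N_H(b)|\leq1+\Delta n^{-2/3}\leq2, \]
so $\E q_w^2\leq2/(\alpha n)$. Given $y$ and the values of $f$ away from $w$, both $q_w$ and $L-I_w$ are determined, and $I_w=1$ with probability $q_w$. Hence for $j\geq1$,
\begin{align*}
jp_j=\sum_w\E\big[I_w\one_{L-I_w=j-1}\big]
&=\sum_w\E\big[q_w\one_{L-I_w=j-1}\big]\\
&\leq2\sum_w\E\big[q_w(1-q_w)\one_{L-I_w=j-1}\big]\\
&=2\sum_w\E\big[q_w(1-I_w)\one_{L-I_w=j-1}\big]\\
&\leq2\sum_w\E\big[q_w\one_{L=j-1}\big]
\leq2\Delta\sqrt{\frac{2p_{j-1}}{\alpha n}},
\end{align*}
where the last step is the Cauchy--Schwarz inequality. Thus $p_{j-1}\geq\alpha p_j^2/72$. Using this at most $r$ times gives $p_0\geq\rho$, where $\rho\in(0,1]$ depends only on $\alpha$. Set $\beta=\alpha\rho/2$. Summing over $x\in X$, we find that the mean of $\varphi$ is at least $\rho|X||Y|\geq2\beta n|X|$.

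Now let $f$ be uniform, and put $\Psi(s)=\ln\E e^{-s\varphi(f)}$. Then $\Psi(0)=0$, and $-\Psi'(s)$ is the mean just estimated. So $\Psi(s_0)\leq-2s_0\beta n|X|$, and by Markov's inequality
\[ \PP\big(\varphi(f)<\beta n|X|\big)\leq e^{s_0\beta n|X|+\Psi(s_0)}\leq e^{-s_0\beta n|X|}=n^{-\beta\sqrt n\,|X|/(9D)}. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:core}
There is an $\eps>0$ such that the following holds for large $n$. Let $G$ and $H$ be $C_4$-free graphs on $n$ vertices with maximum degrees at most $3\sqrt n$, and let $F$ be a set of \emph{forbidden} pairs in which each vertex occurs at most $\eps n$ times. Then $G$ and $H$ have a packing that uses no forbidden pair.
\end{lemma}
\begin{proof}
With $\beta$ from Lemma~\ref{lem:random}, set $\alpha=\beta(1)/2$ and $\eps=\alpha\beta(\alpha)/4$. For a triple $\T=(G,H,F)$ as in the statement, a \emph{packing of $\T$} is a packing with no forbidden pair, and $Z(\T)$ is the number of these. For $U\subseteq V(G)\cup V(H)$, obtain $\T_U$ by deleting all edges and forbidden pairs that meet $U$, while keeping all vertices. We prove that for every such triple and every vertex $v$,
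\begin{equation}\label{eq:ratio}
Z(\T)\geq\eps Z(\T_{\{v\}}).
\end{equation}
Applying this to the vertices of $G$ in turn gives $Z(\T)\geq\eps^nn!>0$, as required.

Fix a large $n$, and induct on the total number of edges and forbidden pairs. By symmetry let $v\in V(G)$, and put $\T'=\T_{\{v\}}$. We may assume that $\T'\neq\T$. The induction hypothesis then gives $Z(\T')\geq\eps^{|U|}Z(\T'_U)$ for all $U$, and in particular $Z(\T')>0$. Let $f$ be a uniformly random packing of $\T'$.

\smallskip
\noindent\textbf{Claim 1}: If $\sigma$ is a set of $m$ vertex-disjoint pairs, then $\PP(\sigma\subseteq f)\leq(K/n)^m$, where $K=e/\eps^2$.

Let $U$ consist of the $2m$ vertices of $\sigma$, and fix $(x,x')\in\sigma$. Take a packing of $\T'_U$ containing $\sigma$, and swap its values at $x$ and $u$, where $u$ is any of the $n-m+1$ vertices of $G$ not in a pair of $\sigma\setminus\{(x,x')\}$. Each new pair meets $U$, so the result is a packing of $\T'_U$ containing $\sigma\setminus\{(x,x')\}$. It determines $u$, as the preimage of $x'$, and hence it determines the original packing.

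So dropping $(x,x')$ from $\sigma$ multiplies the number of packings of $\T'_U$ containing $\sigma$ by at least $n-m+1$. Dropping all $m$ pairs in turn, with the same $U$, shows that at most $Z(\T'_U)(n-m)!/n!$ packings of $\T'_U$ contain $\sigma$. Every packing of $\T'$ is one of $\T'_U$, and $n!/(n-m)!\geq(n!)^{m/n}\geq(n/e)^m$. As $Z(\T'_U)\leq\eps^{-2m}Z(\T')$, Claim~1 follows.
\smallskip

From now on, links are taken with respect to $f$ and the graphs $G$ and $H$ of $\T$.

\smallskip
\noindent\textbf{Claim 2}: With probability at least $\frac12$, both of the following hold.
\begin{enumerate}[(i)]
\item Every vertex is unlinked to at least $2\alpha n$ vertices of the other graph.
\item For all $X\subseteq V(G)$ and $Y\subseteq V(H)$ of size at least $\alpha n$, at least $4\eps n^2$ pairs of $X\times Y$ are unlinked.
\end{enumerate}

By Claim~1, an event determined by the values at $m$ given vertices is at most $K^m$ times as likely for $f$ as for a uniformly random function. The same is true of $f^{-1}$. Whether (i) fails at $x\in V(G)$ depends only on the values of $f$ on $N_G(x)$. By Lemma~\ref{lem:random} with $X=\{x\}$, $Y=V(H)$ and $D=1$, it fails with probability at most
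\[ K^{3\sqrt n}\,n^{-\beta(1)\sqrt n/9}=o(1/n). \]
The vertices of $H$ are treated in the same way, using $f^{-1}$. For (ii), apply Lemma~\ref{lem:random} with $D=3\sqrt n$ to each choice of $X$ and $Y$. The total failure probability is at most $4^nK^nn^{-4\eps n/27}=o(1)$. This proves Claim~2.
\smallskip

Fix an $f$ satisfying (i) and (ii), and call a pair \emph{good} if it is unlinked and not in $F$. Define
\begin{align*}
X&=\{x : x\in V(G)\setminus N_G[v],\ (v,f(x))\text{ is good}\},\\
Y&=\{f(u) : u\in V(G)\setminus N_G[v],\ (u,f(v))\text{ is good}\}.
\end{align*}
By (i), both sets have size at least $2\alpha n-\eps n-3\sqrt n-1\geq\alpha n$. By (ii), the number of good pairs $(x,f(u))\in X\times Y$ with $u\notin N_G[x]$ is at least
\[ 4\eps n^2-\eps n^2-n(3\sqrt n+1)\geq2\eps n^2. \]
For each of them, modify $f$ by the cyclic swap
\[ v\mapsto f(x),\qquad x\mapsto f(u),\qquad u\mapsto f(v). \]
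The three new pairs do not conflict with each other, since $v,x,u$ are distinct and pairwise nonadjacent. Being good, they are not forbidden and conflict with no old pair. The unchanged pairs avoid $v$, so they contain no conflict or forbidden pair of $\T$. Hence the result is a packing of $\T$. Together with $x$ and $u$ it determines $f$. Therefore $n^2Z(\T)\geq\frac12Z(\T')\cdot2\eps n^2$, which is~\eqref{eq:ratio}.
\end{proof}

We now cover the big vertices while controlling the degree sums~\eqref{eq:links}.

\begin{proof}[Proof of Theorem~\ref{thm:C4}]
Asymptotic notation refers to $n\to\infty$ with $\gamma$ fixed. Consider the integers $k\leq n^{1/5}$ of the form $2^{3^j}$ with $j\geq1$. Their number tends to infinity, and the intervals $(k/2,2k^2]$ are disjoint. By Lemma~\ref{lem:basic}(\ref{b:weight}), the degrees with index at most $2n^{2/5}$ sum to at most $2n$ in each graph. So one of these $k$ satisfies
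\begin{equation}\label{eq:gap}
\sum_{k/2<i\leq2k^2}\big(d_i^{(G)}+d_i^{(H)}\big)=o(n).
\end{equation}
List the vertices of each graph by nonincreasing degree, and call the first $k$ of them \emph{hubs}. Put $D=\max\{d_k^{(G)},d_k^{(H)}\}$. Every non-hub has degree at most $D$. By~\eqref{eq:gap}, we have $kD=o(n)$, and any $k^2$ non-hubs of one graph have degree sum $o(n)$.

We first cover the hubs. Split the hubs of $G$ into the sets $A_1$ and $A_2$ of those in odd and in even positions, and likewise split the hubs of $H$ into $B_1$ and $B_2$. The degree sums of $A_1$ and $A_2$ differ by at most $d_1^{(G)}\leq(1-\gamma)n$ and add up to at most $n+k^2$. Hence at least $\gamma n/2-o(n)$ vertices of $G$ have no neighbor in $A_i$, and the same holds for $B_i$ in $H$.

Give each hub an \emph{anchor} in the other graph, so that:
\begin{enumerate}[(a)]
\item the anchors are distinct, pairwise nonadjacent, small non-hubs;
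\item no non-hub is adjacent to three anchors;
\item the anchor of a hub in $B_i$ has no neighbor in $A_i$, and the anchor of a hub in $A_i$ has no neighbor in $B_{3-i}$.
\end{enumerate}
The anchors can be chosen one at a time. Indeed, (c) allows at least $\gamma n/2-o(n)$ candidates, and (a) excludes $O(k\sqrt n)=o(n)$ of them. Condition (b) excludes the neighbors of the non-hubs already adjacent to two anchors. By $C_4$-freeness each graph has at most $\binom k2$ such non-hubs, so they have $o(n)$ neighbors in total.

Let $M_0$ consist of the $2k$ pairs formed by the hubs and their anchors. Two pairs whose hubs lie in the same graph do not conflict, by (a). For pairs with hubs in $A_i$ and $B_j$, condition (c) rules out the $G$-edge when $i=j$ and the $H$-edge when $i\neq j$. So $M_0$ is a partial packing.

An uncovered vertex has at most $2k\sqrt n=o(n)$ links through the hubs adjacent to it. By (b) and the hypothesis on the two largest degrees, it has at most $(1-\gamma)n$ links through the anchors adjacent to it. Let $R$ be the set of uncovered vertices, in both graphs, that are big or adjacent to an anchor. Then $|R|\leq6k\sqrt n$.

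We next grow a partial packing $M\supseteq M_0$. Take $\eps$ from Lemma~\ref{lem:core}, and put $\eta=\min\{\eps,\gamma\}/2$. The \emph{load} of a vertex is the number of links at it that come from $M\setminus M_0$. A vertex is \emph{overloaded} if its load is at least $\eta n$. Loads never decrease.

At each step, select an uncovered overloaded vertex if there is one, and otherwise an uncovered vertex of $R$. Pair it with any uncovered vertex of the other graph to which it is unlinked. Stop if there is nothing to select or no partner is available. Put $t=\lceil17k/\eta\rceil$, so that $tD=o(n)$.

\smallskip
\noindent\textbf{Claim}: At all times, each graph has fewer than $t$ overloaded vertices, covered or not.

Consider the first step after which this fails, say in $G$. Each step so far selected a new vertex that was in $R$ or was already overloaded, so there have been at most $|R|+2t\leq7k\sqrt n$ steps. Set $\omega(w)=\deg_H(w')$ for $(w,w')\in M\setminus M_0$, and let $\omega$ be zero on the rest of $V(G)$. The weights are at most $D$. By Lemma~\ref{lem:basic}(\ref{b:big}), their sum is at most $3n/2+7k\sqrt n\cdot2\sqrt n\leq16kn$. By~\eqref{eq:links}, the load of $x$ is $\omega(N_G(x))$. Lemma~\ref{lem:basic}(\ref{b:weight}), applied to $t$ overloaded vertices, now gives
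\[ 17kn\leq t\eta n\leq16kn+\binom t2D=16kn+o(kn). \]
This contradiction proves the Claim.
\smallskip

A step raises a load by at most $D$. While some overloaded vertex is uncovered, every step covers an overloaded vertex, and there are fewer than $2t$ such steps. So the load of an uncovered vertex never exceeds $\eta n+(2t+1)D=\eta n+o(n)$. A selected vertex is therefore linked to at most $(1-\gamma+\eta)n+o(n)$ vertices. Only $o(n)$ vertices are covered, so a partner is always available.

Thus the process ends with $R$ covered. The uncovered vertices induce graphs $G'$ and $H'$ of order $n'=n-o(n)$, with maximum degrees at most $2\sqrt n\leq3\sqrt{n'}$. None of these vertices is adjacent to an anchor, so each has at most $\eta n+o(n)\leq\eps n'$ links. Apply Lemma~\ref{lem:core} to $G'$ and $H'$, with the linked pairs forbidden. The resulting packing, together with $M$, is a packing of $G$ and $H$.
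\end{proof}

For Theorem~\ref{thm:main} it remains to treat graphs that are nearly dominated by one or two vertices. We need two more lemmas. The first rests on the theorem of Hoffman and Singleton~\cite{HS} that a $d$-regular graph of diameter two on $d^2+1$ vertices has $d\in\{2,3,7,57\}$. Vertices in different components are at infinite distance.

\begin{lemma}\label{lem:far}
If $H$ has girth at least five, more than $3250$ vertices, and minimum degree $\delta\geq2$, then some vertex of degree $\delta$ is at distance at least three from another vertex.
\end{lemma}
\begin{proof}
Suppose not, and let $w$ be any vertex of degree $\delta$. The $\delta$ sets $N[y]$ with $y\in N(w)$ cover $V(H)$. By Lemma~\ref{lem:basic}(\ref{b:girth}), a vertex outside $N[w]$ has at most one neighbor in each of them, so it has degree $\delta$.

Given $y\in N(w)$, choose another neighbor of $w$, and let $u\neq w$ be adjacent to it. The girth gives $u\notin N[w]$ and $y\notin N[u]$. So $u$ has degree $\delta$, and the same argument with $u$ in place of $w$ shows that $y$ has degree $\delta$. Hence $H$ is $\delta$-regular of diameter two, with $\delta^2+1>3250$ vertices. This contradicts the Hoffman--Singleton theorem.
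\end{proof}

\begin{lemma}\label{lem:greedy}
Let $G$ and $H$ have girth at least five and large order $n$, and let $M$ be a partial packing with at most $n/50$ pairs. Let $C$ be a set of at most $n/100$ uncovered vertices of $G$, each linked to at most $2n/3$ uncovered vertices. Then $M$ can be extended by $|C|$ pairs so as to cover $C$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(\ref{b:girth}) applied to $G[C]$, we can order $C$ so that each vertex has at most $\sqrt n/10$ earlier neighbors. In this order, pair each vertex with a small uncovered vertex to which it is unlinked. The number of vertices excluded at any step is at most
\[ \frac{2n}3+\frac{\sqrt n}{10}\cdot2\sqrt n+\sqrt n+\frac n{50}+\frac n{100}<n. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity was observed in the introduction. Assume that both inequalities hold and that $n$ is large.

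\smallskip
\noindent\textbf{Case 1}: $\max\{\Delta(G),\Delta(H)\}\geq0.995n$.

By symmetry let $\Delta(G)\geq\Delta(H)$. Let $z$ have maximum degree in $G$, and put $T=V(G)\setminus N_G[z]$, $t=|T|$ and $\delta=\delta(H)$. Then $\delta\leq t\leq n/200$. Let $C$ consist of $T$ and its neighbors. By Lemma~\ref{lem:basic}(\ref{b:girth}), $|C|\leq2t\leq n/100$, and every vertex outside $C\cup\{z\}$ is a leaf adjacent to $z$.

It suffices to find a partial packing, using only vertices of $C\cup\{z\}$ from $G$, such that:
\begin{itemize}
\item it contains a pair $(z,w)$ and covers $N_H(w)$;
\item each uncovered vertex of $C$ is linked to at most $2n/3$ uncovered vertices.
\end{itemize}
Indeed, Lemma~\ref{lem:greedy} then covers the rest of $C$. Since $N_H(w)$ is covered, the remaining leaves can be paired arbitrarily.

If $\delta=0$, pair $z$ with an isolated vertex $w$.

If $\delta=1$, let $w$ be a leaf of $H$ with neighbor $y$, choose $s\in T$, and take the pairs $(z,w)$ and $(s,y)$. This suffices when $\deg_H(y)\leq2n/3$. Otherwise every other vertex of $H$ has degree at most $n/3+1$, by Lemma~\ref{lem:basic}(\ref{b:weight}). As $s$ has at most one neighbor outside $T$,
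\[ \deg_G(s)\leq t=n-1-\Delta(G)\leq n-1-\deg_H(y). \]
So we can also pair the vertices of $N_G(s)$ with distinct vertices outside $N_H[y]$. No conflict arises, because $N_G(s)$ is independent and $N_H(w)=\{y\}$. Each uncovered vertex of $C$ is now nonadjacent to $s$ and has at most one neighbor in $N_G(s)$. It is therefore linked to at most $n/3+1$ uncovered vertices.

If $\delta\geq2$, Lemma~\ref{lem:far} gives a vertex $w$ of degree $\delta$ and a vertex $w^*$ at distance at least three from it. Pair $z$ with $w$, and pair any $\delta$-element set $S\subseteq T$ with the independent set $N_H(w)$. At most one vertex $x^*\in C\setminus S$ has more than $(\delta+1)/2$ neighbors in $S$, since two such vertices would have two common neighbors. If $x^*$ exists, pair it with $w^*$, which has no neighbor in $N_H[w]$.

A neighbor of $x^*$ shares no neighbor with $x^*$, so it has at most $\delta/2-1$ neighbors in $S$. Hence, whether or not $x^*$ exists, each uncovered vertex of $C$ has at most $\lfloor(\delta+1)/2\rfloor\leq2\delta/3$ covered neighbors other than $z$. Since $\Delta(H)<n/\delta$, it is linked to at most $2n/3$ uncovered vertices.

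\smallskip
\noindent\textbf{Case 2}: $\max\{\Delta(G),\Delta(H)\}<0.995n$.

By Theorem~\ref{thm:C4} with $\gamma=10^{-4}$, and by symmetry, we may assume that $G$ has two vertices $z_1,z_2$ whose degrees sum to more than $0.9999n$. Each has degree more than $0.0049n$. Put
\[ W=\big(N_G(z_1)\cup N_G(z_2)\big)\setminus\{z_1,z_2\},\qquad T=V(G)\setminus\big(W\cup\{z_1,z_2\}\big), \]
so that $|T|\leq10^{-4}n+1$. By Lemma~\ref{lem:basic}(\ref{b:girth}), $G[W]$ has maximum degree at most one, and each vertex of $T$ has at most two neighbors in $W$.

Let $C$ be the union of $T$ with those components of $G[W]$ that contain a neighbor of $T$ or a common neighbor of $z_1$ and $z_2$. Then $|C|\leq5|T|+2\leq0.001n$. Put $P=W\setminus C$. There are no edges between $P$ and $C$, each vertex of $P$ is adjacent to exactly one of $z_1,z_2$, and each $z_i$ has at least $0.003n$ neighbors in $P$.

\smallskip
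\noindent\textbf{Claim}: $H$ has vertices $w_1,w_2$ of degree at most $4\sqrt n$ at distance at least three.

Suppose first that $\Delta(H)\leq4\sqrt n$. If $\delta(H)\geq2$, use Lemma~\ref{lem:far}. Otherwise at most $4\sqrt n+1$ vertices lie within distance two of a vertex of minimum degree, and again we are done.

Now suppose that some $v$ has degree more than $4\sqrt n$. As $\deg_H(v)<0.995n$, there is a small vertex $w_1\notin N_H[v]$. Each vertex of $N_H[w_1]$ has at most one neighbor in $N_H(v)$, so at most $2\sqrt n+1$ vertices of $N_H(v)$ lie within distance two of $w_1$. Fewer than $\sqrt n$ vertices are big, so $N_H(v)$ contains a suitable $w_2$. This proves the Claim.
\smallskip

Take the pairs $(z_1,w_1)$ and $(z_2,w_2)$. The sets $N_H(w_1)$ and $N_H(w_2)$ are disjoint. Pair each vertex of $N_H(w_i)$ with a neighbor of $z_{3-i}$ in $P$, choosing all of these at most $8\sqrt n$ vertices from different components of $G[P]$. This is a partial packing. From now on the pairs $(z_i,w_i)$ link no two uncovered vertices.

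If a chosen vertex $x$ has a neighbor in $P$, pair that neighbor with an uncovered vertex not adjacent to the partner of $x$. This is possible because $0.995n+16\sqrt n+2<n$. No vertex of $C$ is linked to an uncovered vertex, so Lemma~\ref{lem:greedy} lets us cover $C$ as well.

The uncovered vertices now induce graphs $G'$ and $H'$ of order $n'\geq0.998n$. Since $G'$ is a union of components of $G[P]$, no vertex of $G'$ is linked to a vertex of $H'$. Moreover $\Delta(G')\leq1$, and $H'$ is $\lfloor\sqrt n\rfloor$-degenerate. As $\Delta(H')+\sqrt n<n'$, Theorem~\ref{thm:KR} gives a packing of $G'$ and $H'$, which completes the packing of $G$ and $H$.
\end{proof}

For Theorem~\ref{thm:ore}, the vertices of large degree can all be covered at once, and a weighted count of links finishes the proof.

\begin{proof}[Proof of Theorem~\ref{thm:ore}]
We may assume that both graphs have edges. Write $\theta(G)=2a$ and $\theta(H)=2b$, so that $2ab<n$. Call a vertex of $G$ \emph{heavy} if its degree exceeds $a$, and a vertex of $H$ \emph{heavy} if its degree exceeds $b$. The heavy vertices of each graph are independent. If, say, $G$ has at least as many of them as $H$, pair the heavy vertices of $G$ with a set that includes all heavy vertices of $H$. This is a partial packing that covers every heavy vertex.

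Among the partial packings that cover every heavy vertex, choose $M$ with the most pairs and, subject to this, with the largest degree sum of covered vertices. Suppose that $u\in V(G)$ and $u'\in V(H)$ are uncovered. Their degrees $p$ and $q$ satisfy $p\leq a$ and $q\leq b$.

Give a link $(w,w')$ at $u$ weight $1$ if $\deg_H(w')\leq2b-q$, and weight $\frac12$ otherwise. Give a link $(w,w')$ at $u'$ weight $1$ if $\deg_G(w)\leq2a-p$, and weight $\frac12$ otherwise. Since $\frac12\deg_H(w')\leq b\leq2b-q$, each term of~\eqref{eq:links} contributes weight at most $2b-q$ at $u$. Arguing likewise at $u'$, the total weight of the links at $u$ and at $u'$ is at most
\begin{equation}\label{eq:ore}
p(2b-q)+q(2a-p)=2ab-2(a-p)(b-q)<n.
\end{equation}

Extend $M$ arbitrarily to a bijection $y\mapsto y'$ that sends $u$ to $u'$. Links are still taken with respect to $M$. Charge to the pair $(y,y')$ the links at $u$ whose other end is $y'$, and the links at $u'$ whose other end is $y$. We show that the total charge is at least $n$.

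Let $Q\subseteq M$ be the set of links between $u$ and $u'$. It is nonempty, since $(u,u')$ cannot be added to $M$. Each $(w,w')\in Q$ has $\deg_G(w)\leq2a-p$ and $\deg_H(w')\leq2b-q$, so it has weight $1$ at both ends. Hence $(u,u')$ is charged $2|Q|\geq|Q|+1$, which pays for itself and for the pairs of $Q$.

If $(y,y')\notin M$ and $y\neq u$, then neither $(u,y')$ nor $(y,u')$ can be added to $M$. So $(y,y')$ receives at least two links, of total weight at least $1$.

Finally let $(y,y')\in M\setminus Q$. Then $(u,y')$ and $(y,u')$ do not conflict with each other. If $(y,y')$ received no link, we could replace it by these two pairs and enlarge $M$. If it receives two or more links, its charge is at least $1$. So suppose that it receives exactly one, by symmetry a link $(w,w')$ between $u$ and $y'$.

Then $y$ and $u'$ are unlinked, so replacing $(y,y')$ by $(y,u')$ gives a partial packing. If $\deg_H(y')<q$, then $y'$ is not heavy and the replacement increases the degree sum, contrary to the choice of $M$. Thus $\deg_H(y')\geq q$. As $w'y'$ is an edge, $\deg_H(w')\leq2b-q$, and the link has weight $1$.

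The total charge is therefore at least $n$, contradicting~\eqref{eq:ore}. So $M$ covers every vertex.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{ABSS} P.~Allen, J.~B\"ottcher, J.~Skokan, and B.~Sudakov. Breaking the Bollob\'as--Eldridge--Catlin barrier for bipartite graphs. arXiv:2607.17808, 2026.

\bibitem{Brandt} S.~Brandt. Embedding graphs without short cycles in their complements. In Y.~Alavi and A.~Schwenk, editors, \emph{Graph Theory, Combinatorics, and Applications}, pages 115--121. Wiley, 1995.

\bibitem{CK1} W.~Cames van Batenburg and R.~J. Kang. Packing graphs of bounded codegree. arXiv:1605.05599, 2016.

\bibitem{CK2} W.~Cames van Batenburg and R.~J. Kang. The Bollob\'as--Eldridge--Catlin conjecture for even girth at least $10$. arXiv:1703.05149, 2017.

\bibitem{CN} B.~Csaba and J.~Nagy-Gy\"orgy. Embedding graphs having Ore-degree at most five. arXiv:1707.07216, 2017.

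\bibitem{ES} P.~Erd\H{o}s and J.~Spencer. Lopsided Lov\'asz local lemma and Latin transversals. \emph{Discrete Appl. Math.}, 30:151--154, 1991.

\bibitem{FRSS} R.~J. Faudree, C.~C. Rousseau, R.~H. Schelp, and S.~Schuster. Embedding graphs in their complements. \emph{Czechoslovak Math. J.}, 31:53--62, 1981.

\bibitem{GZ1} A.~G\"orlich and A.~\.Zak. A note on packing graphs without cycles of length up to five. \emph{Electron. J. Combin.}, 16:N30, 2009.

\bibitem{GZ2} A.~G\"orlich and A.~\.Zak. Sparse graphs of girth at least five are packable. \emph{Discrete Math.}, 312:3606--3613, 2012.

\bibitem{GKMY} E.~Gy\H{o}ri, A.~Kostochka, A.~McConvey, and D.~Yager. A list version of graph packing. \emph{Discrete Math.}, 339:2178--2185, 2016.

\bibitem{HS} A.~J. Hoffman and R.~R. Singleton. On Moore graphs with diameters 2 and 3. \emph{IBM J. Res. Develop.}, 4:497--504, 1960.

\bibitem{KKY} H.~Kaul, A.~Kostochka, and G.~Yu. On a graph packing conjecture by Bollob\'as, Eldridge and Catlin. \emph{Combinatorica}, 28:469--485, 2008.

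\bibitem{KR} H.~Kaul and B.~Reiniger. A generalization of the graph packing theorems of Sauer-Spencer and Brandt. arXiv:2111.12762, 2021.

\bibitem{KKY2009} H.~A. Kierstead, A.~V. Kostochka, and G.~Yu. Extremal graph packing problems: Ore-type versus Dirac-type. In \emph{Surveys in Combinatorics 2009}. Cambridge University Press, 2009.

\bibitem{KY1} A.~V. Kostochka and G.~Yu. Ore-type graph packing problems. \emph{Combin. Probab. Comput.}, 16:167--169, 2007.

\bibitem{KY2} A.~Kostochka and G.~Yu. An Ore-type analogue of the Sauer-Spencer theorem. \emph{Graphs Combin.}, 23:419--424, 2007.

\bibitem{LS} L.~Lu and L.~Sz\'ekely. Using Lov\'asz local lemma in the space of random injections. \emph{Electron. J. Combin.}, 14:R63, 2007.

\bibitem{R} M.~Rosenfeld. Another approach to non-repetitive colorings of graphs of bounded degree. \emph{Electron. J. Combin.}, 27:P3.43, 2020.

\bibitem{SS} N.~Sauer and J.~Spencer. Edge disjoint placement of graphs. \emph{J. Combin. Theory Ser. B}, 25:295--302, 1978.

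\bibitem{W} M.~Wo\'zniak. A note on embedding graphs without small cycles. \emph{Colloq. Math. Soc. J\'anos Bolyai}, 60:727--732, 1991.

\end{thebibliography}
\end{document}
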